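\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=435pt,totalheight=640pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\MMod}{\mathbb{M}\mathbf{od}}
\newcommand{\Cocts}{\mathbf{Cocts}}
\newcommand{\Cocone}{\mathbf{Cocone}}
\newcommand{\Eqp}{\mathbf{Eqp}}
\newcommand{\Eqpc}{\mathbf{Eqp}_{\mathrm{coll}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
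\theoremstyle{definition}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\title[The universal property of enriched categories]{A short proof of the universal property of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garner and Shulman proved that the categories, functors and modules enriched in a locally cocomplete equipment form its free cocompletion under tight collages. Their proof rests on a general theory of bicategories enriched in a monoidal bicategory. We prove the same theorem, for every arity, using only ordinary bicategories. The main step applies the evident extension procedure for functors to two evaluation functors, so that no transformation or modification has to be extended by hand. The theorem for equipments then follows from the theorem for bicategories, because a module is represented by a functor just when each of its columns is.
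\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a bicategory $\C$ has enough colimits in its homs, then the categories enriched in $\C$ and the modules between them form a new bicategory. If $\C$ also has a distinguished class of \emph{tight} morphisms, making it an \emph{equipment}, then there is a notion of enriched functor, and the functors distinguish a class of tight modules. Starting from the functions among the spans of sets, one arrives in this way at the functors among the profunctors. Garner and Shulman~\cite{GS} showed that both constructions are free cocompletions.

We give a short proof of their result, in two steps:
\begin{enumerate}
\item We derive the universal property for bicategories from three elementary facts about collages, by a formal argument involving only functors.
\item We deduce the universal property for equipments by keeping track of which morphisms are tight.
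\end{enumerate}

\subsection{The universal properties}
Let $\kappa$ be either $\{1\}$ or the set of cardinals below a regular cardinal. It bounds both the size of the enriched categories and the size of the local coproducts. We write $J\colon\C\to\Mod_\kappa(\C)$ for the embedding of $\C$ in its bicategory of modules, and $\Cocts(\C,\D)$ for the bicategory of locally $\kappa$-cocontinuous functors, transformations and modifications. All terms are defined below.

\begin{Thm}\label{thm:A}
Let $\C$ be a locally $\kappa$-cocomplete bicategory. Then $\Mod_\kappa(\C)$ has $\kappa$-ary collages, and for each locally $\kappa$-cocomplete $\D$ with $\kappa$-ary collages, restriction along $J$ is a biequivalence
\[
\Cocts(\Mod_\kappa(\C),\D)\longrightarrow\Cocts(\C,\D).
\]
Furthermore, every locally $\kappa$-cocontinuous functor between locally $\kappa$-cocomplete bicategories preserves $\kappa$-ary collages.
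\end{Thm}

For equipments, $\Eqp(\C,\D)$ consists of the locally $\kappa$-cocontinuous functors preserving tight morphisms, the transformations with tight components, and all modifications. Its full sub-bicategory on the functors preserving tight $\kappa$-ary collages is $\Eqpc(\C,\D)$.

\begin{Thm}\label{thm:B}
Let $\C$ be a locally $\kappa$-cocomplete equipment. Then the equipment $\MMod_\kappa(\C)$ of $\kappa$-ary $\C$-categories, functors and modules has tight $\kappa$-ary collages, and for each locally $\kappa$-cocomplete equipment $\D$ with tight $\kappa$-ary collages, restriction along $J$ is a biequivalence
\[
\Eqpc(\MMod_\kappa(\C),\D)\longrightarrow\Eqp(\C,\D).
\]
\end{Thm}

These are the main theorems of Sections~15 and~16 of~\cite{GS}, of which Theorems~1.3--1.6 there are special cases. In that paper, ``free cocompletion'' refers to the universal property of \cite[Theorem~12.1]{GS}, for bicategories enriched in monoidal bicategories called $\mathbf{Colim}_\kappa$ and $\mathcal F_\kappa$. The statements above spell out that property for these two bases. In particular, the components of an $\mathcal F_\kappa$-enriched transformation are tight, and we do not require tight morphisms to have adjoints. The enriched language plays no part in our proofs.

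\subsection{Earlier work}
Categories enriched in a bicategory go back to B\'enabou~\cite{Ben}. Their bicategories of modules were characterised in terms of collages by Street~\cite{StCauchy} and by Carboni, Kasangian and Walters~\cite{CKW}. Equipments originate with Wood~\cite{Wood}, and the language of tight morphisms is that of Lack and Shulman~\cite{LSh}. The idea of obtaining categories and functors from a free cocompletion is due to Lack and Street~\cite{LSt}.

Garner and Shulman develop modules, internal homs, weighted colimits, Kan extensions and change of base for enriched bicategories. They construct a free cocompletion inside an enriched presheaf bicategory, and then compute it for their two bases, drawing on~\cite{StCauchy,CKW}. The locally ordered case of Theorem~\ref{thm:A} had been treated by Stubbe~\cite{Stubbe}. The case $\kappa=\{1\}$ of Theorem~\ref{thm:A} was found independently, in terms of Eilenberg--Moore objects, by Gambino and Joyal \cite[Theorem~5.4.2]{GJ}. More recently, Kawase~\cite{Kawase} has characterised virtual double categories of enriched profunctors by a different kind of colimit, and Christ, Dyckerhoff and Walde~\cite{CDW} have proved lax colimits absolute in locally cocomplete $(\infty,2)$-categories.

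\subsection{The method}
The three facts that we need are these. A cocone is a collage just when it is an invertible module. A category enriched in $\Mod_\kappa(\C)$ can be flattened to a category enriched in $\C$, which is its collage. And a bicategory of functors into $\D$ has collages whenever $\D$ does. The first two facts are known from~\cite{StCauchy,CKW}, and the third is an instance of the pointwise construction of colimits; Ghosh~\cite{Ghosh} proves an analogue of it for Q-systems. We include proofs of all three.

The first fact lets us extend a functor $F\colon\C\to\D$ to $\Mod_\kappa(\C)$: apply $F$ to enriched categories, then take collages. Douglas and Reutter extend functors to their idempotent completion in the same way \cite[Appendix~A.6]{DR}. A biequivalence, however, also requires extensions of transformations and modifications, with all their coherence. Our point is that none of these needs to be constructed. By the third fact, we may extend the single evaluation functor
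\[
\C\longrightarrow[\Cocts(\C,\D),\D],
\]
and the transpose of its extension is the inverse that we seek. The reasoning combines two familiar devices. One is the criterion for a pointed endofunctor to be a reflection, as in \cite[Proposition~5.2.7.4]{HTT}. The other is the use of cotensors to raise the dimension of a universal property, as in~\cite{Kelly}.

\subsection{Overview}
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:mod} recalls the bicategory of modules. Section~\ref{sec:coll} proves the three facts about collages. Theorem~\ref{thm:A} is proved in Section~\ref{sec:loose}, and Theorem~\ref{thm:B} in Section~\ref{sec:tight}.

\section{Preliminaries}\label{sec:prelim}

Between bicategories, \emph{functor} means pseudofunctor and \emph{transformation} means pseudonatural transformation. These and their modifications form a bicategory $[\X,\D]$, in which equivalence is written $\simeq$. A functor is \emph{fully faithful} if it is an equivalence on each hom-category. Associativity and unit constraints are left implicit, and a dot denotes vertical composition of $2$-cells. We work in a universe that contains all the bicategories given to us, so that no smallness hypothesis is needed.

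\subsection{Standard facts}\label{ss:facts}
We assume the following basic results on bicategories; see \cite[\S1]{StFib} and~\cite{JY}.
\begin{enumerate}[(a)]
\item A functor is a biequivalence, that is, has an inverse up to $\simeq$, just when it is fully faithful and surjective on objects up to equivalence.
\item A transformation is an equivalence just when its components are. Given a functor $G_0$ and equivalences $\delta_X\colon G_0X\to GX$, the objects $GX$ extend to a functor $G$ and the $\delta_X$ to an equivalence $G_0\to G$.
\item (Yoneda lemma, with parameters.) The functor
\[
Y\colon[\X,\D]^\op\to[\X^\op\times\D,\Cat],\qquad YW=\D(W-,-),
\]
is fully faithful. Its essential image consists of the $P$ for which each $P(X,-)$ is representable. In particular, a morphism $t$ of $\D$ is an equivalence if $\D(t,d)$ is one for every $d$.
\end{enumerate}

\subsection{Transposition}\label{ss:transpose}
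A functor $H\colon\C\to[\X,\D]$ consists of objects $H(c,X)$, functorial in each variable separately, and invertible $2$-cells interchanging the actions of a morphism of $\C$ and a morphism of $\X$. The axioms say that these $2$-cells are natural, and respect composites and identities, in each variable. On inverting the interchange cells, the same data describe a functor $H^\tr\colon\X\to[\C,\D]$. The corresponding relabelling of transformations and modifications gives an isomorphism
\[
(-)^\tr\colon[\C,[\X,\D]]\cong[\X,[\C,\D]].
\]
Write $K^*$ for precomposition with a functor $K$. For $K\colon\C'\to\C$ and $R\colon\X'\to\X$, we have by definition
\begin{equation}\label{eq:transpose}
(HK)^\tr=K^*H^\tr\qquad\text{and}\qquad(R^*H)^\tr=H^\tr R.
\end{equation}

\subsection{Local colimits}\label{ss:local}
A set is \emph{$\kappa$-small} if its cardinality lies in $\kappa$. Singletons are $\kappa$-small, as is a $\kappa$-small disjoint union of $\kappa$-small sets. A bicategory is \emph{locally $\kappa$-cocomplete} if its hom-categories have reflexive coequalisers and $\kappa$-small coproducts, preserved by composition on both sides. A functor is \emph{locally $\kappa$-cocontinuous} if it preserves these colimits. Biequivalences have this property, and it is invariant under $\simeq$. \emph{From now on $\kappa$ is fixed, and is omitted from the terminology and notation.}

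If $\D$ is locally cocomplete, then so is $[\X,\D]$, with local colimits formed componentwise. Indeed, given a diagram of transformations $\alpha^i\colon V\to W$ of one of the above shapes, let $\alpha_X$ be the colimit of the $\alpha^i_X$. Composition preserves this colimit, so the isomorphisms $Wf\circ\alpha^i_X\cong\alpha^i_{X'}\circ Vf$ induce isomorphisms $Wf\circ\alpha_X\cong\alpha_{X'}\circ Vf$. The transformation axioms, and the universal property among modifications, may be checked on the colimit injections.

It follows that each $R^*\colon[\X,\D]\to[\X',\D]$ is locally cocontinuous. It also follows that $H\colon\C\to[\X,\D]$ is locally cocontinuous just when $H^\tr$ takes values in $\Cocts(\C,\D)$.

\section{Categories and modules}\label{sec:mod}

In this section $\C$ and $\D$ are locally cocomplete bicategories. The definitions are those of~\cite{StCauchy,CKW}, with the conventions of~\cite{GS}.

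\subsection{Categories enriched in a bicategory}
A \emph{$\C$-category} $\f A$ has a $\kappa$-small set of objects $x$, each with an \emph{extent} $\epsilon x\in\C$. It has morphisms $\f A(x,y)\colon\epsilon y\to\epsilon x$, and $2$-cells
\[
m\colon\f A(x,y)\f A(y,z)\Rightarrow\f A(x,z),\qquad j\colon1_{\epsilon x}\Rightarrow\f A(x,x)
\]
obeying the associative and unit laws. A \emph{module} $T\colon\f A\to\f B$ has components $T(u,x)\colon\epsilon x\to\epsilon u$, for $u\in\f B$ and $x\in\f A$, and commuting, associative and unital actions
\[
\f B(u,u')T(u',x)\Rightarrow T(u,x),\qquad T(u,x)\f A(x,y)\Rightarrow T(u,y).
\]
A module morphism is a family of $2$-cells between components that respects both actions.

\subsection{The bicategory of modules}\label{ss:modbicat}
The composite of $T\colon\f A\to\f B$ and $S\colon\f B\to\f C$ is given by the reflexive coequalisers
\begin{equation}\label{eq:composite}
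\sum_{u,u'}S(w,u)\f B(u,u')T(u',x)\rightrightarrows\sum_uS(w,u)T(u,x)\to(S\circ T)(w,x).
\end{equation}
Module morphisms $S\circ T\to U$ thus correspond to \emph{bilinear} families of $2$-cells $S(w,u)T(u,x)\Rightarrow U(w,x)$, meaning those that coequalise the two $\f B$-actions and respect the $\f A$- and $\f C$-actions. Both bracketings of a triple composite classify trilinear families, and this gives the associativity constraint. The identity on $\f A$ has components $\f A(x,y)$, and the unit constraints are induced by the actions. The resulting bicategory $\Mod(\C)$ is locally cocomplete, with local colimits formed componentwise.

For $v\in\C$, let $\hat v$ be the $\C$-category with one object, of extent $v$, and with hom $1_v$. The unit law forces any action of $\hat v$ to be trivial. So a module $\hat v\to\hat w$ is just a morphism $v\to w$, and when $\f B=\hat v$ the composite~\eqref{eq:composite} is computed by composing components in $\C$. We obtain a fully faithful functor
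\[
J=J_\C\colon\C\to\Mod(\C),\qquad v\mapsto\hat v.
\]
A module $T\colon\f A\to\f B$ has \emph{rows} $T(u,-)\colon\f A\to\widehat{\epsilon u}$ and \emph{columns} $T(-,x)\colon\widehat{\epsilon x}\to\f B$. By~\eqref{eq:composite}, the columns of $S\circ T$ are the composites $S\circ T(-,x)$.

\subsection{Functoriality}\label{ss:functoriality}
Let $F\colon\C\to\D$ be locally cocontinuous. Applying $F$ componentwise takes $\C$-categories, modules and module morphisms to $\D$-categories, modules and module morphisms; we write $F_*$ for this operation. It preserves identity modules and multilinear families. The image of the universal bilinear family therefore induces a morphism $F_*S\circ F_*T\to F_*(S\circ T)$, which is invertible because $F$ preserves~\eqref{eq:composite}. These morphisms are coherent: both sides of the associativity axiom correspond to the image of the universal trilinear family, and both sides of a unit axiom to the image of an action. So we have a locally cocontinuous functor $F_*\colon\Mod(\C)\to\Mod(\D)$, and
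\begin{equation}\label{eq:functorial}
(GF)_*\simeq G_*F_*,\qquad F_*J_\C\simeq J_\D F.
\end{equation}
In the first equivalence, the two sides have the same definition. For the second, $F_*\hat v$ differs from $\widehat{Fv}$ only in having hom $F1_v\cong1_{Fv}$. Its actions are therefore trivial as well, and the identities $1_{Fv}$, regarded as modules, are the components of the equivalence.

If $F$ is fully faithful, then so is $F_*$. For given a module $U\colon F_*\f A\to F_*\f B$, we may choose $T(u,x)$ with $FT(u,x)\cong U(u,x)$. Since $F$ is bijective on $2$-cells, the actions of $U$ lift uniquely to $T$ and satisfy the axioms there. Module morphisms lift uniquely for the same reason.

\section{Collages}\label{sec:coll}

We continue to assume that $\C$ and $\D$ are locally cocomplete.

\subsection{Cocones and collages}
A \emph{cocone} on a $\D$-category $\f A$, with vertex $v$, is a module $t\colon\f A\to\hat v$. It consists of \emph{coprojections} $t_x\colon\epsilon x\to v$ and an associative, unital action $t_x\f A(x,y)\Rightarrow t_y$. Such cocones form a category $\Cocone(\f A,v)$. We call $t$ a \emph{collage} if
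\[
\D(v,w)\to\Cocone(\f A,w),\qquad g\mapsto gt,
\]
is an equivalence for all $w\in\D$. If $t$ and $t'$ are collages of $\f A$, there is thus an equivalence $e$ with $et\cong t'$. We say that $\D$ \emph{has collages} if every $\D$-category has one.

\begin{Prop}\label{prop:invertible}
A cocone $t\colon\f A\to\hat v$ is a collage if and only if it is an equivalence in $\Mod(\D)$.
\end{Prop}

\begin{proof}
By definition, $t$ is a collage just when
\[
(-)\circ t\colon\Mod(\D)(\hat v,\f B)\to\Mod(\D)(\f A,\f B)
\]
is an equivalence for all $\f B$ of the form $\hat w$. By~\ref{ss:facts}(c), it is enough to show that it is then an equivalence for every $\f B$.

A module $S\colon\f A\to\f B$ amounts to its rows, which are cocones $S_u$ with vertex $\epsilon u$, together with an associative, unital action by cocone morphisms $\f B(u,u')S_{u'}\to S_u$. A module $g\colon\hat v\to\f B$ amounts to morphisms $g_u\colon v\to\epsilon u$ with such an action, and the rows of $g\circ t$ are the $g_ut$. Given $S$, choose $g_u$ with $g_ut\cong S_u$. Since $(-)t$ is fully faithful, the action on the $S_u$ lifts uniquely to the $g_u$ and satisfies the axioms there. Thus $S\cong g\circ t$. For the same reason, each module morphism $g\circ t\to g'\circ t$ comes from a unique family of $2$-cells $g_u\Rightarrow g'_u$, and this family respects the actions.
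\end{proof}

\begin{Cor}\label{cor:absolute}
Every locally cocontinuous functor $\C\to\D$ preserves collages. If $\D$ has collages, then $J_\D$ is a biequivalence.
\end{Cor}

\begin{proof}
If $t$ is a collage in $\C$, then $F_*t\colon F_*\f A\to F_*\hat v\simeq\widehat{Fv}$ is an equivalence, and so a collage. If $\D$ has collages, then the fully faithful $J_\D$ is surjective on objects up to equivalence.
\end{proof}

\subsection{Flattening}\label{ss:flatten}
Let $\f B$ be a $\Mod(\C)$-category, and write $\f A_i$ for the extent of its object $i$. We define a $\C$-category $|\f B|$. Its set of objects is the disjoint union of those of the $\f A_i$, which is $\kappa$-small, and extents are unchanged. For $x\in\f A_i$ and $y\in\f A_k$, put
\[
|\f B|(x,y)=\f B(i,k)(x,y).
\]
The composition of $\f B$ is given by bilinear families $|\f B|(x,y)\,|\f B|(y,z)\Rightarrow|\f B|(x,z)$. These are associative, and we take them as the composition of $|\f B|$. The identities of $\f B$ are module morphisms with components $\iota\colon\f A_i(x,y)\Rightarrow|\f B|(x,y)$, for $x,y\in\f A_i$. The unit laws of $\f B$ say that
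\begin{itemize}
\item[$(*)$] the actions of $\f A_i$ and $\f A_k$ on $\f B(i,k)$ are the restrictions along $\iota$ of composition in $|\f B|$.
\end{itemize}
Hence the $2$-cells $\iota\cdot j$ are identities for $|\f B|$. Since $\iota$ is a module morphism, $(*)$ also shows that $\iota$ preserves composition. So each module $T\colon|\f B|\to\f C$ restricts along $\iota$ to modules $T_i\colon\f A_i\to\f C$.

\begin{Prop}\label{prop:flatten}
The restrictions $q_i\colon\f A_i\to|\f B|$ of the identity module of $|\f B|$ are the coprojections of a collage of $\f B$, and $T\circ q_i\cong T_i$ for each $T\colon|\f B|\to\f C$. Thus $\Mod(\C)$ has collages.
\end{Prop}

\begin{proof}
A cocone on $\f B$ with vertex $\f C$ consists of modules $T_i\colon\f A_i\to\f C$ and bilinear families
\[
T_i(u,x)\,|\f B|(x,y)\Rightarrow T_k(u,y)\qquad(x\in\f A_i,\ y\in\f A_k),
\]
subject to an associative law and a unit law. The unit law says that the $\f A_i$-action on $T_i$ is the restriction of these families along $\iota$. Putting $T(u,x)=T_i(u,x)$ therefore gives a module $T\colon|\f B|\to\f C$ whose restrictions are the $T_i$.

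Conversely, the restrictions of any module $T\colon|\f B|\to\f C$ form a cocone under the action of $|\f B|$. Only bilinearity needs comment. The condition involving $\f C$ holds because the two actions on $T$ commute. By $(*)$, the conditions involving $\f A_i$ and $\f A_k$ are instances of the associativity of the action of $|\f B|$.

On both sides, the morphisms are the families of $2$-cells respecting the actions of $\f C$ and $|\f B|$. So we have an isomorphism
\[
\Mod(\C)(|\f B|,\f C)\cong\Cocone(\f B,\f C).
\]
It commutes with composition by modules $\f C\to\f C'$, since this is computed column by column. It is therefore isomorphic to the functor $T\mapsto Tq$, where $q$ is the image of the identity module.
\end{proof}

\begin{Ex}\label{ex:tautological}
For a $\C$-category $\f A$, we have $|J_*\f A|=\f A$. So $\f A$ is the vertex of a collage of $J_*\f A$. Its coprojections are the modules
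\[
p_x=\f A(-,x)\colon\widehat{\epsilon x}\to\f A,
\]
and $T\circ p_x$ is the column $T(-,x)$. When $\f A=\hat v$, the only coprojection is the identity. In the setting of Proposition~\ref{prop:flatten}, we have $q_i\circ p_x\cong p_x$ for $x\in\f A_i$, where the right-hand side is a coprojection into $|\f B|$.
\end{Ex}

\begin{Cor}\label{cor:Jstar}
The functor $J_*\colon\Mod(\C)\to\Mod(\Mod(\C))$ is a biequivalence.
\end{Cor}

\begin{proof}
It is fully faithful by~\ref{ss:functoriality}. For any $\Mod(\C)$-category $\f B$, both $\f B$ and $J_*|\f B|$ have collages with vertex $|\f B|$. By Proposition~\ref{prop:invertible}, they are equivalent.
\end{proof}

\begin{Prop}\label{prop:pointwise}
If $\D$ has collages, then so does $[\X,\D]$ for every bicategory $\X$.
\end{Prop}

\begin{proof}
Let $\f A$ be an $[\X,\D]$-category, with extents $E_x\colon\X\to\D$. Evaluation at $X\in\X$ gives a $\D$-category $\f A_X$. Put
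\[
P(X,d)=\Cocone(\f A_X,d).
\]
Given $f\colon X\to X'$ and $g\colon d\to d'$, send a cocone $s\in P(X',d)$ to the family $g\,s_x\,E_xf$, with action
\[
g\,s_x\,E_xf\,\f A_X(x,y)\cong g\,s_x\,\f A_{X'}(x,y)\,E_yf\Rightarrow g\,s_y\,E_yf.
\]
This is a cocone because the $m$ and $j$ of $\f A$ are modifications. The $2$-cells of $\X$ and the functoriality constraints of the $E_x$ induce cocone morphisms, because the $\f A(x,y)$ are transformations. So $P$ is an object of $\Z=[\X^\op\times\D,\Cat]$. Each $P(X,-)$ is representable by hypothesis, and hence $P\simeq YV$ for some $V\colon\X\to\D$, by~\ref{ss:facts}(c).

An object of $P(X,d)$ is a family of objects of the categories $YE_x(X,d)$, equipped with an action. So a transformation $Q\to P$ in $\Z$ is the same as a family of transformations $\sigma_x\colon Q\to YE_x$ with an associative, unital action by modifications $Y\f A(x,y)\circ\sigma_x\to\sigma_y$. Indeed, the pseudonaturality isomorphisms are cocone morphisms exactly when the action maps are modifications. Likewise, a modification between two such transformations is a family of modifications respecting the actions. Now take $Q=YW$. Since $Y$ is fully faithful, we obtain equivalences
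\[
[\X,\D](V,W)\simeq\Z(YW,YV)\simeq\Z(YW,P)\simeq\Cocone(\f A,W),
\]
pseudonatural in $W$. The image of $1_V$ is then a collage of $\f A$.
\end{proof}

\section{The universal property of the bicategory of modules}\label{sec:loose}

\subsection{Extension of functors}
For each locally cocomplete $\D$ with collages, choose an inverse $L_\D$ to the biequivalence $J_\D$ of Corollary~\ref{cor:absolute}. Given a locally cocontinuous $F\colon\C\to\D$, with $\C$ locally cocomplete, put
\[
F^\sharp=L_\D F_*\colon\Mod(\C)\to\D.
\]
This functor is locally cocontinuous, and $J_\D F^\sharp\simeq F_*$. By Proposition~\ref{prop:flatten}, the construction applies in particular to $J\colon\C\to\Mod(\C)$.

\begin{Lemma}\label{lem:sharp}
Let $F\colon\C\to\D$ and $G\colon\D\to\D'$ be locally cocontinuous functors between locally cocomplete bicategories, where $\D$ and $\D'$ have collages. Then:
\begin{enumerate}[\upshape(i)]
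\item $F^\sharp J\simeq F$;
\item $GF^\sharp\simeq(GF)^\sharp$;
\item $J^\sharp\colon\Mod(\C)\to\Mod(\C)$ is a biequivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{eq:functorial}, we have $J_\D F^\sharp J\simeq F_*J\simeq J_\D F$ and
\[
J_{\D'}GF^\sharp\simeq G_*J_\D F^\sharp\simeq G_*F_*\simeq(GF)_*\simeq J_{\D'}(GF)^\sharp.
\]
Cancelling the biequivalences $J_\D$ and $J_{\D'}$ gives (i) and (ii). Part (iii) follows from Corollary~\ref{cor:Jstar}.
\end{proof}

This lemma mentions only functors, but it applies to every codomain with collages. Taking functor bicategories as codomains, we get the whole universal property.

\begin{Thm}\label{thm:loose}
Let $\C$ and $\D$ be locally cocomplete, and suppose that $\D$ has collages. Then restriction along $J$ is a biequivalence
\[
R\colon\Cocts(\Mod(\C),\D)\to\Cocts(\C,\D).
\]
\end{Thm}

\begin{proof}
Write $R\colon\PP\to\QQ$ for short. The bicategories $[\PP,\D]$ and $[\QQ,\D]$ are locally cocomplete by~\ref{ss:local}, and have collages by Proposition~\ref{prop:pointwise}. Let
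\[
a\colon\Mod(\C)\to[\PP,\D]\qquad\text{and}\qquad b\colon\C\to[\QQ,\D]
\]
be the evaluation functors, whose transposes are the inclusions of $\PP$ in $[\Mod(\C),\D]$ and of $\QQ$ in $[\C,\D]$. Both are locally cocontinuous by~\ref{ss:local}. By~\eqref{eq:transpose}, both $R^*b$ and $aJ$ have transpose $R$, and so
\[
R^*b=aJ.
\]

The extension $b^\sharp\colon\Mod(\C)\to[\QQ,\D]$ is locally cocontinuous, so its transpose is a functor $E\colon\QQ\to\PP$. By Lemma~\ref{lem:sharp}(i), we have $b^\sharp J\simeq b$, and transposing gives
\[
RE\simeq1_\QQ.
\]
By Lemma~\ref{lem:sharp}(ii), used twice,
\[
R^*b^\sharp\simeq(R^*b)^\sharp=(aJ)^\sharp\simeq aJ^\sharp,
\]
and transposing gives
\[
ER\simeq(J^\sharp)^*\colon\PP\to\PP.
\]
The last functor is a biequivalence by Lemma~\ref{lem:sharp}(iii). So $R$ has both a right and a left inverse up to equivalence, and is a biequivalence.
\end{proof}

Together with Proposition~\ref{prop:flatten} and Corollary~\ref{cor:absolute}, this proves Theorem~\ref{thm:A}.

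\section{The universal property of the equipment of modules}\label{sec:tight}

\subsection{Equipments}
By an \emph{equipment} we mean a locally cocomplete bicategory with a class of \emph{tight} morphisms that contains the identities and is closed under composition and isomorphism. In~\cite{GS}, an equipment is presented by a locally fully faithful, identity-on-objects functor into the underlying bicategory. Such a functor is determined up to equivalence by its essential image, which is our class of tight morphisms. A \emph{morphism of equipments} is a locally cocontinuous functor preserving tight morphisms. A transformation is \emph{tight} if its components are.

Call a family $(t_i)$ of morphisms with codomain $v$ \emph{detecting} if, for every $g\colon v\to w$, the morphism $g$ is tight if and only if every $gt_i$ is. Taking $g=1$ shows that each $t_i$ is then tight. A \emph{tight collage} is a collage whose coprojections form a detecting family. We shall use two observations.
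\begin{enumerate}[(D1)]
\item Suppose that, for each $i$, a detecting family $(s_{ix})_x$ into the domain of $t_i$ is given. Then $(t_i)_i$ is detecting if and only if $(t_is_{ix})_{i,x}$ is. Indeed, all the $gt_i$ are tight just when all the $gt_is_{ix}$ are.
\item An equivalence $e$, taken as a one-element family, is detecting if and only if both $e$ and its inverse $e^{-1}$ are tight. This follows from $e^{-1}e\cong1$ in one direction, and from $g\cong(ge)e^{-1}$ in the other.
\end{enumerate}

\subsection{Enriched functors}
Let $\C$ be an equipment. A \emph{$\C$-functor} $D\colon\f A\to\f B$ has objects $Dx\in\f B$, tight morphisms $D_x\colon\epsilon x\to\epsilon(Dx)$, and $2$-cells $D_{xy}\colon D_x\f A(x,y)\Rightarrow\f B(Dx,Dy)D_y$, such that
\begin{equation}\label{eq:functor}
\begin{aligned}
D_{xz}\cdot(D_xm)&=(mD_z)\cdot(\f B(Dx,Dy)D_{yz})\cdot(D_{xy}\f A(y,z)),\\
D_{xx}\cdot(D_xj)&=jD_x.
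\end{aligned}
\end{equation}
It \emph{represents} the module $\f B(1,D)$ with components $\f B(u,Dx)D_x$, on which $\f B$ acts by composition and $\f A$ acts by
\begin{equation}\label{eq:rightaction}
(mD_y)\cdot(\f B(u,Dx)D_{xy}).
\end{equation}
The transformations between $\C$-functors are, in effect, the morphisms between the modules they represent. The equipment $\MMod(\C)$ is $\Mod(\C)$ with the modules isomorphic to some $\f B(1,D)$ as its tight morphisms.

\begin{Lemma}\label{lem:columns}
A module $T\colon\f A\to\f B$ is tight if and only if, for each $x\in\f A$, there are $u\in\f B$ and a tight $f\colon\epsilon x\to\epsilon u$ with $T\circ p_x\cong p_u\circ Jf$.
\end{Lemma}

\begin{proof}
The module $p_u\circ Jf$ is $\f B(-,u)f$, so the columns of $\f B(1,D)$ have the stated form. For the converse, note that for any morphism $f\colon c\to\epsilon u$, the module $\f B(-,u)f$ is free: composition with $jf$ is a bijection from module morphisms $\f B(-,u)f\to S$ to $2$-cells $f\Rightarrow S(u)$. Its inverse sends $\theta$ to $\f B(-,u)\theta$ followed by the action on $S$.

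Transporting the structure of $T$, we may suppose that $T(-,x)=\f B(-,Dx)D_x$ with $D_x$ tight. The action of $\f A$ consists of module morphisms
\[
\f B(-,Dx)D_x\f A(x,y)\to\f B(-,Dy)D_y.
\]
By freeness, each has the form~\eqref{eq:rightaction} for a unique $2$-cell $D_{xy}$. The associative and unit laws for this action are equations between morphisms out of free modules, and the bijection above turns them into~\eqref{eq:functor}. So $D$ is a $\C$-functor, and $T=\f B(1,D)$.
\end{proof}

The lemma shows at once that identity modules are tight and that $J$ preserves tight morphisms. It also shows that tight modules compose: if $T\circ p_x\cong p_u\circ Jf$ and $S\circ p_u\cong p_w\circ Jg$, then $S\circ T\circ p_x\cong p_w\circ J(gf)$.

\begin{Cor}\label{cor:tightcollages}
The collages $(p_x)$ of Example~\ref{ex:tautological} and $(q_i)$ of Proposition~\ref{prop:flatten} are tight. Thus $\MMod(\C)$ has tight collages.
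\end{Cor}

\begin{proof}
The module $T\circ p_x$ is its own only column. So by Lemma~\ref{lem:columns}, $T$ is tight just when every $T\circ p_x$ is; that is, $(p_x)$ is detecting. Since $q_i\circ p_x\cong p_x$, the family $(q_i)$ is detecting by (D1).
\end{proof}

\begin{Lemma}\label{lem:recognise}
Let $\D$ be an equipment, and let $G\colon\Mod(\C)\to\D$ be locally cocontinuous. Suppose that $GJ$ preserves tight morphisms, and that $(Gp_x)_{x\in\f A}$ is detecting for each $\C$-category $\f A$. Then $G$ is a morphism of equipments $\MMod(\C)\to\D$ that preserves tight collages.
\end{Lemma}

\begin{proof}
If $T$ is tight, then by Lemma~\ref{lem:columns} each $GT\circ Gp_x$ is isomorphic to a tight morphism $Gp_u\circ GJf$. Hence $GT$ is tight.

By Corollary~\ref{cor:absolute}, $G$ preserves collages. It remains to show that $(Gr_i)$ is detecting for each tight collage $(r_i)$ of a $\Mod(\C)$-category $\f B$. The family $(Gq_i)$ is detecting by (D1), since $Gq_i\circ Gp_x\cong Gp_x$. There is an equivalence $e$ with $e\circ q_i\cong r_i$, and $e$ is detecting by (D1). As $G$ preserves tight morphisms, $Ge$ is detecting by (D2). So the family $Gr_i\cong Ge\circ Gq_i$ is detecting by (D1).
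\end{proof}

\begin{Thm}\label{thm:tight}
Let $\C$ and $\D$ be equipments, and suppose that $\D$ has tight collages. Then restriction along $J$ is a biequivalence
\[
\Eqpc(\MMod(\C),\D)\to\Eqp(\C,\D).
\]
\end{Thm}

\begin{proof}
We first show that restriction is fully faithful. Let $G$ and $H$ lie in its domain. By Theorem~\ref{thm:loose}, $\beta\mapsto\beta J$ is an equivalence from the category of all transformations $G\to H$ to that of all transformations $GJ\to HJ$. So it is enough to show that $\beta$ is tight whenever $\beta J$ is. In that case, each morphism
\[
\beta_{\f A}\circ Gp_x\cong Hp_x\circ\beta_{\widehat{\epsilon x}}
\]
is tight. Since $G$ preserves the tight collage $(p_x)$, it follows that $\beta_{\f A}$ is tight.

Now let $F\colon\C\to\D$ be a morphism of equipments. Theorem~\ref{thm:loose} provides a locally cocontinuous $G_0\colon\Mod(\C)\to\D$ and an equivalence $\gamma\colon F\to G_0J$, which need not be tight. For each $\C$-category $\f A$, the morphisms $G_0p_x$ form a collage of $(G_0J)_*\f A$, by Corollary~\ref{cor:absolute}. Precomposition with $\gamma$ is an equivalence from cocones on $(G_0J)_*\f A$ to cocones on $F_*\f A$, compatible with postcomposition. So the morphisms $G_0p_x\circ\gamma_{\epsilon x}$ form a collage of $F_*\f A$.

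Choose a \emph{tight} collage $(t_x)$ of $F_*\f A$, and call its vertex $G\f A$. There is an equivalence $\delta_{\f A}\colon G_0\f A\to G\f A$ with $\delta_{\f A}\circ G_0p_x\circ\gamma_{\epsilon x}\cong t_x$. By~\ref{ss:facts}(b), these choices extend to a functor $G$, necessarily locally cocontinuous, and an equivalence $\delta\colon G_0\to G$. Let $\theta\colon F\to GJ$ be the composite of $\gamma$ and $\delta J$. By the pseudonaturality of $\delta$,
\[
Gp_x\circ\theta_{\epsilon x}\cong t_x,
\]
so the family $(Gp_x\circ\theta_{\epsilon x})_{x\in\f A}$ is detecting for every $\f A$.

Taking $\f A=\hat v$ shows that $\theta_v$ is detecting. By (D2), $\theta_v$ and its inverse are therefore tight. It follows that $GJf\cong\theta_w\circ Ff\circ\theta_v^{-1}$ is tight for each tight $f\colon v\to w$. It also follows, by (D1), that each family $(Gp_x)$ is detecting. So $G$ lies in $\Eqpc(\MMod(\C),\D)$ by Lemma~\ref{lem:recognise}, and $\theta$ is an equivalence $F\simeq GJ$ in $\Eqp(\C,\D)$. Thus restriction is surjective on objects up to equivalence, and we conclude by~\ref{ss:facts}(a).
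\end{proof}

Together with Corollary~\ref{cor:tightcollages}, this proves Theorem~\ref{thm:B}.

\begin{Rk}
The proof treats transformations with arbitrary components as well. Between morphisms $\MMod(\C)\to\D$ that preserve tight collages, restriction is an equivalence on the categories of all transformations, and it preserves and reflects tightness. So the universal property also holds when its two sides are regarded as equipments, with all transformations as morphisms and the tight ones distinguished.
\end{Rk}

\end{document}
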